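\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{G^{(r)}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\Piv}{Piv}

\begin{document}
\title[Nonlinear Hamiltonian cycles via pivotal edges]{A short proof of the
sharp threshold for nonlinear Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 05C65, 05C45}

\begin{abstract}
Narayanan and Schacht showed that, for $r>\ell>1$, Hamiltonian $\ell$-cycles
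appear in the random $r$-uniform hypergraph at the density predicted by the
first moment. We give a short, self-contained proof that uses neither
Friedgut's theorem nor small subgraph conditioning. It rests on an elementary
differential inequality for the probability that there is no such cycle. The
proof also shows that above the threshold this probability is at most
$\exp(-\Omega(n^{\ell-1}))$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}
A random structure is unlikely to contain a given substructure while the
expected number of copies is small, and it is natural to ask when this is the
only obstruction. For Hamiltonian cycles in random graphs it is not, because
vertices of small degree survive long after the expectation has become large.
In random hypergraphs the answer depends on how much consecutive edges of the
cycle overlap.

Let $r>\ell\ge1$ be integers, put $s=r-\ell$, and let $n$ be a large multiple of
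$s$. Place $n$ vertices around a circle in any order, and take as edges the
intervals of length $r$ that begin at every $s$-th position. An $r$-uniform
hypergraph (or \emph{$r$-graph}) obtained in this way is a \emph{Hamiltonian
$\ell$-cycle}. Its consecutive edges share $\ell$ vertices, and it is called
\emph{nonlinear} if $\ell>1$. Write $r=qs+t$ with integers $q$ and
$1\le t\le s$, and set
\[
\lambda=t!\,(s-t)!\qquad\text{and}\qquad p^*=\lambda\,(\eu/n)^s .
\]
Let $\Gr(n,p)$ be the random $r$-graph on $n$ vertices whose edges are present
independently with probability $p$. Our purpose is to give a short proof of the
following theorem of Narayanan and Schacht~\cite{NS}.

\begin{theorem}\label{main}
Fix integers $r>\ell>1$ and $\eps>0$. As $n\to\infty$ through multiples of
$r-\ell$,
\[
\Prob\big(\Gr(n,p)\text{ contains a Hamiltonian $\ell$-cycle}\big)\to
\begin{cases}
1&\text{if }p>(1+\eps)p^*,\\
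0&\text{if }p<(1-\eps)p^*.
\end{cases}
\]
\end{theorem}

In the first case we bound the probability of failure by
$\exp(-\Omega(n^{\ell-1}))$. When $p=O(p^*)$ the order of this exponent cannot
be improved, since a given vertex is isolated with probability
$(1-p)^{\binom{n-1}{r-1}}=\exp(-O(n^{\ell-1}))$.

Dudek and Frieze~\cite{DF} found the order of magnitude of the threshold by the
second moment method, and proved Theorem~\ref{main} for $\ell=r-1\ge3$. The
obstacle in general is that, for $\ell=2$, the number of cycles is not
concentrated. Narayanan and Schacht bounded its second moment up to a constant
factor, and then used Friedgut's theorem on coarse thresholds~\cite{Fr} to pass
from positive probability to high probability. Chin~\cite{Ch} later found the
limiting distribution of the number of cycles, which gives a second proof. He
uses a finer second moment calculation and, for $\ell=2$, small subgraph
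conditioning and a central limit theorem.

We replace this machinery with a single inequality. If $f(p)$ is the probability
that there is no cycle, $m=n/s$ is the number of edges in a cycle, and
$\Gamma(p)$ is a sum of second moment type, then
\[
-p\,f'(p)\ \ge\ \frac{m}{\Gamma(p)}\,f(p).
\]
Thanks to the factor $m$, a constant bound on $\Gamma$ forces $f$ to fall
exponentially when $p$ grows by a factor of $1+\eps$. We also shorten the second
moment calculation. One estimate covers all the ways in which two cycles can
overlap, and one product formula sums it.

Several ingredients are borrowed. The proof of the inequality starts from the
minimum fragments of Park and Pham~\cite{PP}, and from their observation that
such a fragment lies in every solution that it creates. Measuring fragments
against a random solution is the idea behind the spread
method~\cite{ALWZ,FKNP,KNP}, which Zhukovskii~\cite{Zh} has used to obtain sharp
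thresholds. Those arguments expose the random edges in several rounds, whereas we
feed a single fragment into the Margulis--Russo formula. (That formula was
applied to expectation thresholds in another way in~\cite{FKS}.) We do not know
of an earlier appearance of the resulting inequality. In the counting, the
decomposition of overlaps into paths goes back to~\cite{DF}, the subblocks and
the rigidity of paths come from~\cite{NS}, and a similar factorisation of the sum
appears in~\cite{Ch}. No result of any of these papers is assumed.

Section~\ref{prelim} records two standard facts, and Theorem~\ref{main} is proved
in Section~\ref{sec:proof}. In Section~\ref{conc}, which is not needed for
Theorem~\ref{main}, we show that the same lemmas reach into the critical window.

\section{Preliminaries}\label{prelim}
We identify an $r$-graph with its set of edges. Let $W$ be a family of $r$-graphs
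on a fixed set of $n$ vertices that is closed under adding edges. An edge
$e\in G$ is \emph{pivotal} if $G\in W$ but $G\setminus\{e\}\notin W$, and
$\Piv(G)$ denotes the set of pivotal edges of $G$. We need the formula of
Margulis~\cite{Ma} and Russo~\cite{Ru}.

\begin{proposition}\label{russo}
Let $G=\Gr(n,p)$ and $f(p)=\Prob(G\notin W)$. Then $-pf'(p)=\E|\Piv(G)|$ for
$0<p<1$.
\end{proposition}
\begin{proof}
Give each $r$-set $e$ its own probability $p_e$. Then $\Prob(G\notin W)$ is affine
in $p_e$ with slope $-\Prob(G\cup\{e\}\in W,\ G\setminus\{e\}\notin W)$. This
last event is independent of the event $e\in G$, so $p_e$ times the slope is
$-\Prob(e\in\Piv(G))$. Now sum over $e$.
\end{proof}

We write $(n)_v=n(n-1)\cdots(n-v+1)$. The first estimate below is a form of
Stirling's formula. The second holds because the geometric mean of the $v$
largest of $1,\dots,n$ is at least that of all of them.

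\begin{proposition}\label{stirling}
For $1\le v\le n$, we have $(n/\eu)^n\le n!\le\eu\sqrt n\,(n/\eu)^n$ and
$(n)_v\ge n!^{v/n}\ge(n/\eu)^v$.\qed
\end{proposition}

\section{Proof of the main result}\label{sec:proof}
From now on $r>\ell>1$ are fixed, $n=ms$ is large, the vertex set is $\Z_n$, and
\emph{cycle} means Hamiltonian $\ell$-cycle. Implied constants do not depend on
$n$. The cycles are the images, under permutations of $\Z_n$, of
\[
C=\{e_i: i\in\Z_m\},\qquad\text{where }e_i=\{is+1,\dots,is+r\}.
\]
The \emph{block} $B_i=e_i\setminus e_{i+1}=\{is+1,\dots,is+s\}$ splits into two
\emph{subblocks}: its first $t$ vertices form $B_i\cap e_{i-q}$, and its last
$s-t$ vertices form $B_i\setminus e_{i-q}$.

Let $X$ be the number of cycles in $\Gr(n,p)$, and let $f(p)=\Prob(X=0)$. Let
$\pi$ be a uniformly random permutation of $\Z_n$, so that $H=\pi^{-1}(C)$ is a
uniformly random cycle. For an $r$-graph $T$, define
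\[
w_p(T)=\Prob(T\subseteq H)\,p^{-|T|},\qquad\text{and let}\qquad
\Gamma(p)=\sum_{\emptyset\ne T\subseteq C}w_p(T).
\]
We begin with the first moment.

\begin{lemma}\label{first}
We have $\E[X]\le n!\,(p/\lambda)^m/m$.
\end{lemma}
\begin{proof}
Every edge of $C$ is a union of subblocks. Permuting vertices within subblocks
and then rotating by a multiple of $s$ therefore gives $m\lambda^m$ distinct
automorphisms of $C$, so there are at most $n!/(m\lambda^m)$ cycles.
\end{proof}

The next lemma is our second moment estimate.

\begin{lemma}\label{second}
For every fixed $\theta>1$, we have $\Gamma(\theta^2p^*)=O(n^{2-\ell})$.
\end{lemma}
\begin{proof}
Let $T\subseteq C$ be nonempty. A \emph{run} of $T$ is a maximal sequence of
consecutive edges of $C$ that belong to $T$; we regard $C$ itself as one run
beginning at $e_0$. For $e_i\in T$, let $d_i$ be the least positive integer with
$e_{i-d_i}\in T$, and call $e_i$ \emph{free} if $sd_i\ge r$. Thus an edge that is
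not free meets the preceding edge of $T$. Suppose that $T$ has $b$ edges, $a$
runs and $c$ free edges, and that it covers $v$ vertices. Every free edge begins
a run, so $c\le a$. Moreover, since $\sum sd_i=n$,
\begin{equation}\label{nofree}
c=0\quad\text{implies}\quad b>n/r.
\end{equation}

\begin{claim}\label{count}
If $T\ne C$, then $v\ge sb+a+(\ell-1)c$. For every nonempty $T\subseteq C$, we
have
\[
\Prob(T\subseteq H)\le\frac{L^a\lambda^b\,n^{\max(c,1)}}{(n)_v},
\qquad\text{where }L=4r^{2r+1}.
\]
\end{claim}
\begin{proof}
Assign to each $e_i\in T$ its last $\min(r,sd_i)$ vertices; these sets are
pairwise disjoint. Each edge receives at least $s$ vertices, and a free edge
receives $s+\ell$. If $T\neq C$, then the first edge of each run has $d_i\ge2$,
so it receives at least $s+1$. This proves the first assertion.

For the second, note that $T\subseteq H$ exactly when $\pi$ maps every edge of
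$T$ to an edge of $C$. So it suffices to show that at most
$L^a\lambda^bn^{\max(c,1)}$ injections $\varphi\colon\bigcup T\to\Z_n$ have this
property.

Consider a single run, say $e_1,\dots,e_k$, and suppose that the edge
$\varphi(e_1)$ is given. Two edges of $C$ share exactly $\ell$ vertices if and
only if they are consecutive. Hence $\varphi(e_1),\dots,\varphi(e_k)$ follow one
another along $C$, and they are determined by one of two directions. For
$q<i<k$, the subblocks of $B_i$ are obtained from $e_{i-q}$, $e_i$ and $e_{i+1}$
by intersections and differences. Their images are therefore determined too,
which leaves at most $\lambda$ choices for $\varphi$ on $B_i$. The other vertices
of the run lie in $B_1\cup\dots\cup B_q\cup e_k$. There are at most $2r$ of them,
and each has at most $r$ possible images. So there are at most $2r^{2r}\lambda^k$
choices for $\varphi$ on this run.

Now treat the runs in cyclic order, starting at a free edge if there is one. For
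the initial run, and for each run that begins with a free edge, there are at most
$n$ choices for the image of the first edge. There are $\max(c,1)$ such runs. The
first edge of any other run meets an edge whose image is already known, so its
own image has at most $2r$ choices. Multiplying these bounds proves the claim.
\end{proof}

Put $K=\eu^\ell L$, and recall that $(n)_v\ge(n/\eu)^v$. If $c\ge1$, the claim
gives
\[
\Prob(T\subseteq H)\le L^an^c\,(p^*)^b\,(\eu/n)^{a+(\ell-1)c}
\le n^{2-\ell}(K/n)^a(p^*)^b ,
\]
where we used $\ell\ge2$ and $1\le c\le a$. If $c=0$, then $v\ge sb+a-1$, even
when $T=C$, and so $\Prob(T\subseteq H)\le n^2(K/n)^a(p^*)^b$. The extra factor
$n^\ell$ is at most $\theta^b$ for large $n$, by~\eqref{nofree}. In both cases,
\begin{equation}\label{weight}
w_{\theta^2p^*}(T)\le n^{2-\ell}(K/n)^a\theta^{-b}.
\end{equation}

We can specify $T$ by saying, for each $i\in\Z_m$, whether a run begins at $e_i$
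and, if so, how long it is. Hence, for all $x>0$ and $0<y<1$,
\begin{equation}\label{sum}
\sum_{\emptyset\ne T\subseteq C}x^{a(T)}y^{|T|}
\le\Big(1+x\sum_{k\ge1}y^k\Big)^m\le\exp\Big(\frac{mxy}{1-y}\Big).
\end{equation}
Taking $x=K/n$ and $y=1/\theta$, we obtain from~\eqref{weight} that
$\Gamma(\theta^2p^*)\le n^{2-\ell}\eu^{K/(\theta-1)}$.
\end{proof}

The last lemma converts any bound on $\Gamma$ into a bound on $f$.

\begin{lemma}\label{boost}
If $0<p_1\le p_2\le1$, then $f(p_2)\le(p_1/p_2)^{m/\Gamma(p_1)}$.
\end{lemma}
\begin{proof}
Fix $0<p<1$, let $G=\Gr(n,p)$ be independent of $H$, and define pivotal edges
with respect to the property of containing a cycle.

Suppose that $G$ contains no cycle. As $G\cup H$ does contain one, there is an
inclusion-minimal $T\subseteq H$ for which $G\cup T$ contains a cycle. Then $T$
is nonempty, and $T\subseteq\Piv(G\cup T)$ by minimality. A union bound over all
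nonempty $r$-graphs $T$ gives
\[
f(p)\le\sum_{T\ne\emptyset}\Prob(T\subseteq H)\,
\Prob\big(T\subseteq\Piv(G\cup T)\big).
\]
For fixed $T$, the $r$-graph $G\cup T$ is distributed as $G$ conditioned on
$T\subseteq G$. Since $\Piv(G)\subseteq G$, the last probability equals
$p^{-|T|}\,\Prob(T\subseteq\Piv(G))$. Therefore
\begin{equation}\label{fragment}
f(p)\le\E\Bigg[\sum_{\emptyset\ne T\subseteq\Piv(G)}w_p(T)\Bigg]
=\E\Bigg[\sum_{e\in\Piv(G)}\ \sum_{T:\,e\in T\subseteq\Piv(G)}
\frac{w_p(T)}{|T|}\Bigg].
\end{equation}

If $\Piv(G)$ is nonempty, then $G$ contains a cycle $C'$, and
$\Piv(G)\subseteq C'$. For every $e\in C'$, we have
\[
\sum_{T:\,e\in T\subseteq C'}\frac{w_p(T)}{|T|}=\frac{\Gamma(p)}{m}.
\]
Indeed, $w_p$ is invariant under relabelling the vertices, so we may assume that
$C'=C$. By rotation the left side is then the same for all $m$ edges $e$, and its
sum over these edges is $\Gamma(p)$. Thus~\eqref{fragment} and
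Proposition~\ref{russo} give
\[
f(p)\le\frac{\Gamma(p)}m\,\E|\Piv(G)|=-\frac{\Gamma(p)}m\,p\,f'(p).
\]
Since $\Gamma$ is decreasing and $f$ is positive on $(0,1)$, it follows that
$(\log f)'(p)\le-m/(p\,\Gamma(p_1))$ for $p_1\le p<1$. If $p_2<1$, integrate from
$p_1$ to $p_2$ and use $f(p_1)\le1$. If $p_2=1$, then $f(p_2)=0$.
\end{proof}

The theorem follows at once from the three lemmas.

\begin{proof}[Proof of Theorem~\ref{main}]
If $p<(1-\eps)p^*$, then Markov's inequality, Lemma~\ref{first} and
Proposition~\ref{stirling} give
\[
\Prob(X>0)\le\E[X]\le n!\,(\eu/n)^n(1-\eps)^m\le\eu\sqrt n\,(1-\eps)^m\to0.
\]
If $p>(1+\eps)p^*$, let $\theta=(1+\eps)^{1/3}$ and $p_1=\theta^2p^*$. Then
$p>\theta p_1$, and Lemmas~\ref{boost} and~\ref{second} give
\[
\Prob(X=0)\le\theta^{-m/\Gamma(p_1)}\le\exp\big(-\Omega(n^{\ell-1})\big)\to0.
\qedhere
\]
\end{proof}

\section{Conclusion}\label{conc}
Narayanan and Schacht ended their paper with two conjectures. The first was that
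a cycle is present with high probability as soon as $\E[X]\to\infty$, and this
was proved by Chin~\cite{Ch}. Our lemmas give another proof, with a rate. As in
Chin's calculation, the room that $\theta$ provided above now comes from the
slack in the bound $(n)_v\ge(n/\eu)^v$.

\begin{theorem}\label{window}
For all $r>\ell>1$ there is $\gamma>0$ such that $\Prob(X=0)\le\E[X]^{-\gamma}$
for all large multiples $n$ of $r-\ell$ and all $0<p\le1$.
\end{theorem}
\begin{proof}
Let $p_0$ be the density at which $\E[X]=1$, so that in general
$\E[X]=(p/p_0)^m$. We may assume that $p\ge p_0$. Lemma~\ref{boost} then gives
$f(p)\le\E[X]^{-1/\Gamma(p_0)}$, so it suffices to show that $\Gamma(p_0)=O(1)$.

The function $g(k)=\log(n)_k-(k/n)\log n!$ is concave on $\{0,\dots,n\}$ and
vanishes at both ends. By Stirling's formula,
$g(\lfloor n/2\rfloor)=(\log2+o(1))n/2$. Hence $g(k)\ge\min(k,n-k)/2$ for all
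$k$ when $n$ is large.

We have $w_{p_0}(C)=1$. For nonempty $T\subsetneq C$, define $a,b,c,v$ as before,
and put $u=sb+a+c$ and $j=\min(b,m-b)$. Then $u\le v$ by Claim~\ref{count}. Also
$u\ge j$ and $n-u\ge j-2a$, so $g(u)\ge j/2-a$. Lemma~\ref{first} shows that
$(\lambda/p_0)^b\le n!^{sb/n}m^{-b/m}$. Using Claim~\ref{count} and
$(n)_v\ge(n)_u$, we get
\begin{align*}
w_{p_0}(T)&\le L^a\,n^{\max(c,1)}\,m^{-b/m}\,n!^{-(a+c)/n}\,\eu^{-g(u)}\\
&\le(\eu^3L/n)^a\,\eu^{-j/2}\cdot n^{\max(c,1)-c}\,m^{-b/m}.
\end{align*}
If $c\ge1$, the product of the last two factors is at most $1$. If $c=0$, then
$m-b\le rj$ by~\eqref{nofree}, so this product is
$s\,m^{(m-b)/m}\le s\,\eu^{j/4}$ for large $n$. In either case,
\[
w_{p_0}(T)\le s\,(\eu^3L/n)^a\big(\eu^{-|T|/4}+\eu^{-|C\setminus T|/4}\big).
\]
Since $T$ and $C\setminus T$ have the same number of runs, applying~\eqref{sum}
to each of the two terms gives $\Gamma(p_0)=O(1)$.
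\end{proof}

The second conjecture was that, for $\ell=1$, the sharp threshold is the one for
the disappearance of isolated vertices. This was proved by Frieze and
P\'erez-Gim\'enez~\cite{FP}. Le\'on and Liu~\cite{LL} have since obtained the
hitting time for $r=3$, with an extension to larger $r$. Our argument does not
reach these results, because Lemma~\ref{second} needs $\ell\ge2$. On the other
hand, the proof of Lemma~\ref{boost} uses nothing about $C$ except that its
automorphisms act transitively on its edges. It therefore applies to every
edge-transitive graph or hypergraph, and it may be able to replace Friedgut's
theorem in other second moment arguments.

\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds
for the sunflower lemma}, Ann. of Math. (2) \textbf{194} (2021), 795--815.

\bibitem{Ch} B.~Chin, \emph{Exact threshold and limiting distribution for
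non-linear Hamilton cycles}, arXiv:2411.13452.

\bibitem{DF} A.~Dudek and A.~Frieze, \emph{Tight Hamilton cycles in random
uniform hypergraphs}, Random Structures Algorithms \textbf{42} (2013), 374--385.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds
versus fractional expectation-thresholds}, Ann. of Math. (2) \textbf{194} (2021),
475--495.

\bibitem{Fr} E.~Friedgut, \emph{Sharp thresholds of graph properties, and the
$k$-sat problem}, with an appendix by J.~Bourgain, J. Amer. Math. Soc.
\textbf{12} (1999), 1017--1054.

\bibitem{FKS} E.~Friedgut, J.~Kahn and C.~Shikhelman, \emph{Thresholds and
expectation-thresholds of monotone properties with small minterms},
arXiv:1312.2432.

\bibitem{FP} A.~Frieze and X.~P\'erez-Gim\'enez, \emph{The threshold for loose
Hamilton cycles in random hypergraph}, preprint, 2025.

\bibitem{KNP} J.~Kahn, B.~Narayanan and J.~Park, \emph{The threshold for the
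square of a Hamilton cycle}, Proc. Amer. Math. Soc. \textbf{149} (2021),
3201--3208.

\bibitem{LL} J.~Le\'on and X.~Liu, \emph{Hitting time for loose Hamilton cycles
in the random hypergraph process}, arXiv:2610.29894.

\bibitem{Ma} G.~A.~Margulis, \emph{Probabilistic characteristics of graphs with
large connectivity}, Problemy Peredachi Informatsii \textbf{10} (1974), 101--108.

\bibitem{NS} B.~Narayanan and M.~Schacht, \emph{Sharp thresholds for nonlinear
Hamiltonian cycles in hypergraphs}, Random Structures Algorithms \textbf{57}
(2020), 244--255.

\bibitem{PP} J.~Park and H.~T.~Pham, \emph{A proof of the Kahn--Kalai
conjecture}, J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

\bibitem{Ru} L.~Russo, \emph{On the critical percolation probabilities},
Z. Wahrsch. Verw. Gebiete \textbf{56} (1981), 229--237.

\bibitem{Zh} M.~Zhukovskii, \emph{Sharp thresholds for spanning regular
subgraphs}, arXiv:2502.14794.

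\end{thebibliography}
\end{document}
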